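\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\ord}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\bi}{Bi}

\begin{document}

\title[Resonances at an energy-level crossing]
{Predissociation resonances at an energy-level crossing:\\
A short proof for a vector field interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fujii\'e, Martinez and Watanabe on the resonances created at the crossing of a bonding and an anti-bonding potential coupled by a vector field. A weighted energy inequality reduces the problem to Fermi's golden rule. We recover their formula for the widths, and we correct the term of order $h^2$ in their formula for the real parts.
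\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the predissociation of a diatomic molecule at the energy where two electronic levels cross. In the Born--Oppenheimer approximation it is described by two coupled one-dimensional Schr\"odinger operators, with $h^2$ the inverse of the nuclear mass. One potential has a well and the other is non-trapping. The coupling turns the eigenvalues of the well into resonances.

Fujii\'e, Martinez and Watanabe showed in \cite{FMW1} that an elliptic interaction produces widths of order $h^{5/3}$. In \cite{FMW2} they treated the physical case of a vector field, where the order is $h^{7/3}$. They construct four exact solutions of the system, estimate iterated Green kernels zone by zone, and expand a $4\times4$ Wronskian. Assal, Fujii\'e and Higuchi \cite{AFH} later studied tangential crossings by means of a transfer matrix, but their leading coefficient vanishes for a vector field. The work closest to ours is that of Briet and Martinez \cite{BrMa} on the survival amplitude. They eliminate one component of the system, and use the kernels of \cite{FMW1} to exploit the fact that each scalar resolvent is smaller on its classically forbidden side.

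Here we draw the theorem of \cite{FMW2} from the same fact, which we obtain by one integration by parts. On the forbidden side of the crossing, $h\partial_x$ has size $h^{1/3}$. The two potentials are forbidden on opposite sides, so the vector field is $\ord(h^{1/3})$ everywhere if its derivative is put on the appropriate component. Second order perturbation theory then applies, and a single number remains to be computed. No solution of the system has to be constructed.

The tools are classical: Feshbach's reduction and the golden rule \cite{Fe,Si}, weighted energy identities of Agmon type \cite{HeSj}, and Langer's change of variable \cite{Ol}. The closing Airy convolution is the one used in \cite{FMW1,FMW2}. No estimate from these two papers is needed. Apart from the definition of resonances and properties of Airy functions, we quote only two facts on a scalar well: the Bohr--Sommerfeld rule and the Airy approximation of its eigenfunctions.

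We obtain the widths exactly as stated in \cite{FMW2}. The formula given there for the real parts is false at order $h^2$ (see Remark \ref{rem}). We prove the corrected formula, with the same remainder $\ord(h^{7/3})$.

\section{Assumptions and results}

The operator is
$$
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=h^2D_x^2+V_j(x),\qquad D_x=-i\partial_x ,
$$
and the hypotheses are those of the main theorem of \cite{FMW2}.

\smallskip
{\bf (A1)} $V_1$ and $V_2$ are real on $\R$ and holomorphic in $\Gamma=\{|\im x|<\delta_0\langle\re x\rangle\}$ for some $\delta_0>0$, where $\langle t\rangle=(1+t^2)^{1/2}$.

{\bf (A2)} Each $V_j$ has limits as $\re x\to\pm\infty$ in $\Gamma$. The limit of $V_2$ at $+\infty$ is negative, and the other three are positive.

{\bf (A3)} For some $x^*<0$, $V_1$ is negative on $(x^*,0)$ and positive outside $[x^*,0]$, while $V_2$ is positive on $(-\infty,0)$ and negative on $(0,+\infty)$. Moreover $V_1'(x^*)<0$, $\tau_1:=V_1'(0)>0$ and $\tau_2:=-V_2'(0)>0$.

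{\bf (A4)} $W=ir_1(x)hD_x$, where $r_1$ is bounded and holomorphic in $\Gamma$, and real on $\R$.
\smallskip

\noindent
(The inequality $V_2(x^*)>0$ is tacit in \cite{FMW2}, where $V_2$ is taken non-trapping.)

A number $E$ near $0$ is a resonance if $Pu=Eu$ has a solution $u\ne0$ such that $u(xe^{i\theta})$ is square integrable for some small $\theta>0$. Equivalently, $E$ is an eigenvalue of $P$ on a contour obtained by rotating only the right end of $\R$ (see \cite{AgCo,HeMa}). As in \cite{FMW2}, we work with this second definition.

For small real $E$, put
$$
\A(E)=\int_{V_1<E}\sqrt{E-V_1}\,dx,\qquad
\A_2(E)=-\frac1{24}\,\frac d{dE}\int_{V_1<E}\frac{V_1''\,dx}{\sqrt{E-V_1}} .
$$
Given any $C_0>0$, put also
$$
\mathcal D_h(C_0)=[-C_0h^{\frac23},C_0h^{\frac23}]-i[0,C_0h],\qquad
\lambda_k=\frac{(k+\frac12)\pi h-\A(0)}{\A'(0)h^{2/3}}\quad(k\in\mathbb Z).
$$
By the Bohr--Sommerfeld rule at second order \cite{CdV,ILR}, the spectrum of $P_1$ near $0$ consists of simple eigenvalues $e_k$, indexed by consecutive integers, with
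\begin{equation}\label{BS}
\A(e_k)+h^2\A_2(e_k)=(k+\tfrac12)\pi h+\ord(h^3).
\end{equation}

Under (A1)--(A4), the theorem of \cite{FMW1} locates the resonances in $\mathcal D_h(C_0)$ within $\ord(h^{5/3})$ of the $e_k$, and bounds their widths by $\ord(h^2)$. The next statement contains this result and that of \cite{FMW2}, corrected by the term $\nu_kh^2$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A4)}, let $\tau_3^{-1}=\tau_1^{-1}+\tau_2^{-1}$, and let $h$ be small. For each $k$ with $|\lambda_k|\le C_0+1$ there is a resonance $E_k$, and $P$ has no other resonance in $\mathcal D_h(C_0)$. Uniformly in $k$,
\begin{align}
\re E_k&=\lambda_kh^{\frac23}-\frac{\A''(0)}{2\A'(0)}\lambda_k^2h^{\frac43}
-\frac{\A^{(3)}(0)}{6\A'(0)}\lambda_k^3h^2+\nu_kh^2+\ord(h^{\frac73}),\label{reE}\\
\im E_k&=-\frac{\pi^2r_1(0)^2}{\A'(0)}\,\frac{\tau_3^{1/3}}{\tau_1+\tau_2}
\Bigl(\ai'\bigl(-\tau_3^{-\frac23}\lambda_k\bigr)\Bigr)^2h^{\frac73}+\ord(h^{\frac83}),\label{imE}
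\end{align}
where
$$
\nu_k=\frac{\A''(0)^2}{2\A'(0)^2}\lambda_k^3-\frac{\A_2(0)+b}{\A'(0)},\qquad
b=\frac12\int_{x^*}^0\frac{r_1^2\sqrt{-V_1}}{V_2-V_1}\,dx .
$$
\end{theorem}

\begin{remark}\label{rem}
In \cite[Theorem 2.2]{FMW2} (we refer to the arXiv version), \eqref{reE} appears without $\nu_kh^2$. An explicit example shows that this term is needed. Take $V_1=1-2\cosh^{-2}(x+x_0)$ with $x_0>0$ and $\cosh^2x_0=2$, together with $V_2=-\tanh x$ and $r_1=0$. Then $\A(E)=\pi(\sqrt2-\sqrt{1-E})$, and the resonances are the P\"oschl--Teller eigenvalues
$$
1-\Bigl(\sqrt{2+h^2/4}-(k+\tfrac12)h\Bigr)^2=\mu-\frac{\mu^2}4-\frac{h^2}{4\sqrt2}+\ord(h^{\frac83}),
\qquad\mu=\lambda_kh^{\frac23}.
$$
This agrees with \eqref{reE}, whereas omitting $\nu_k$ gives $\mu-\mu^2/4-\mu^3/8$. When $r_1\not\equiv0$ there is the further term $b>0$, which expresses the repulsion by the upper level along the whole well.
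\end{remark}

\section{Proof of Theorem \ref{main}}

We write $\eps=h^{2/3}$ and $r=r_1$. We fix $k$ with $|\lambda_k|\le C_0+1$, and drop the index from $\lambda_k$ and $e_k$. By \eqref{BS}, $e=\lambda\eps+\ord(\eps^2)$, and the neighbouring eigenvalues are $e\pm\Delta+o(h)$, where $\Delta=\pi h/\A'(0)$. As $k$ varies, the rectangles
$$
\Omega=\{E\,;\ |\re E-e|\le\tfrac23\Delta,\ |\im E|\le C_0h\}
$$
cover $\mathcal D_h(C_0)$. We show that $\Omega$ contains exactly one resonance, and we compute it. All estimates are uniform in $k$ and in $E\in\Omega$.

\medskip\noindent{\it The contour.}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\gamma$ be the curve $z(s)=s+i\theta s\chi(s/x_\infty)$, $s\in\R$. By Cauchy's inequalities, $zV_j'(z)\to0$ at infinity in any narrower sector. Hence, for small real $E$, we have $\im\sqrt{E-V_2(z)}=o(1)\,\theta\chi(s/x_\infty)$ as $s\to+\infty$, while $\im\dot z\ge\theta\chi(s/x_\infty)$. Taking $x_\infty$ large and then $\theta$ small, we get, for such $E$ and for $s\ge x_\infty$,
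\begin{equation}\label{contour}
\im\bigl(\dot z\sqrt{E-V_2(z)}\bigr)\ge c\,\theta\chi(s/x_\infty),\qquad \re\bigl(\dot zV_1(z)\bigr)\ge c>0 .
\end{equation}
Functions on $\gamma$ are regarded as functions of $s$, a prime means $d/dz$, and $\|\cdot\|$ is the norm of $L^2(ds)$. For the bilinear pairing $(u,v)=\int_\gamma uv\,dz$, the $P_j$ are symmetric, and $W^*v=-h(rv)'$ is the transpose of $Wu=hru'$. By ellipticity, $E$ is a resonance if and only if $P-E$ has a kernel in $H^1\oplus H^1$. We shall use the weights
$$
\rho=\min(|s|,1)+\eps,\qquad \sigma=|V_1|+\eps .
$$

\medskip\noindent{\it The eigenfunction.}
Let $J=[x^*-\delta,\delta]$, with $\delta$ so small that $V_2-V_1$ vanishes in $J$ only at $0$. Multiply a real eigenfunction of $P_1$ for $e$ by a cut-off supported in $J$ and equal to $1$ near $[x^*,0]$, and normalize. The resulting function $\varphi$ satisfies $(P_1-e)\varphi=\ord(h^\infty)$, with all derivatives.

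Let $\xi_1=\tau_1^{1/3}(x-e/\tau_1)+\ord(x^2+e^2)$ be the smooth increasing solution of $\xi_1\xi_1'^2=V_1-e$ on $[x^*/2,\delta]$. Put $t=\xi_1/\eps$ and $a(t)=\langle t\rangle^{-1/4}e^{-\max(t,0)}$. The uniform Airy approximation (\cite[Chapter 11, Theorem 3.1]{Ol}; see also \cite{Ya}) gives on this interval, for some constant $\kappa$,
\begin{equation}\label{airy}
\begin{aligned}
\varphi&=\kappa h^{-\frac16}(\xi_1')^{-\frac12}\bigl(\ai(t)+\ord(h)a(t)\bigr),\\
h\varphi'&=\kappa h^{\frac16}(\xi_1')^{\frac12}\bigl(\ai'(t)+\ord(\eps)a(t)\bigr).
\end{aligned}
\end{equation}
The mirror formulas hold on $[x^*-\delta,x^*/2]$. Let $q=e-V_1$ and $I=\{q\ge\eps\}$. Expanding $\ai$ at $-\infty$ and matching the two sides at $x^*/2$, we find on $I$, with a real phase satisfying $h\Theta'=q^{1/2}$,
\begin{equation}\label{wkb}
\varphi=\frac{\kappa q^{-\frac14}}{\sqrt\pi}\bigl(\sin\Theta+\ord(hq^{-\frac32})\bigr),\qquad
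h\varphi'=\frac{\kappa q^{\frac14}}{\sqrt\pi}\bigl(\cos\Theta+\ord(hq^{-\frac32})\bigr).
\end{equation}
In $\int\varphi^2$, the set $J\setminus I$, the remainder in \eqref{wkb} and the oscillating term (integrated by parts) each contribute $\ord(\kappa^2h^{1/3})$. Since $\int_Iq^{-1/2}=2\A'(0)+\ord(h^{1/3})$, we obtain the first of the relations
\begin{equation}\label{phi}
\kappa^2=\frac\pi{\A'(0)}+\ord(h^{\frac13}),\qquad |h^n\varphi^{(n)}|\le C\sigma^{\frac n2-\frac14}\quad(n=0,1,2).
\end{equation}
The second follows from \eqref{airy} and the equation.

\medskip
We now move the eigenvalue $e$ out of $\Omega$ by setting
$$
Q_1=P_1+\Delta(\cdot,\varphi)\varphi,\qquad Q_2=P_2 .
$$

\begin{proposition}\label{L2}
For $j=1,2$, the operator $Q_j-E:H^2\to L^2$ is invertible, and its inverse $R_j(E)$ is $\ord(h^{-1})$ on $L^2$.
\end{proposition}

\begin{proof}
Let $Q^0$ be the self-adjoint operator $Q_1$ for $\theta=0$. Up to $\ord(h^\infty)$, its spectrum is that of $P_1$ with $e$ replaced by $e+\Delta$. Hence $\|(Q^0-E)^{-1}\|\le4/\Delta$. The difference $Q_1-Q^0$ has order two in $h\partial_s$, with coefficients $\ord(\theta)$ supported in $[x_\infty,\infty)$. Take a cut-off $\tilde\chi$ equal to $1$ there and supported in $(\delta,\infty)$, where $V_1\ge c>0$. By ellipticity, in semiclassical Sobolev norms,
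$$
\|\tilde\chi v\|_{H^2_h}\le C\|(Q^0-E)\tilde\chi v\|\le C\|(Q^0-E)v\|+Ch\|v\|_{H^1_h}\le C'\|(Q^0-E)v\| .
$$
So $(Q_1-Q^0)(Q^0-E)^{-1}=\ord(\theta)$, which settles the case $j=1$ for $\theta$ small.

For $j=2$ we write down the inverse of a nearby operator. Let $S$ be the primitive of $\sqrt{E-V_2}$ vanishing at the turning point near $0$. For $|s|\gg\eps$, the root is taken near $\R_+$ on the right and near $i\R_+$ on the left. Langer's variable
$$
\xi_2=(\tfrac32S)^{\frac23}=\tau_2^{\frac13}(z+E/\tau_2)+\ord(|z|^2+|E|^2)
$$
is holomorphic in $(z,E)$ near $(0,0)$, continues along $\gamma$, and solves $\xi_2\xi_2'^2=E-V_2$. Away from $0$, both $S$ and $S'$ are bounded away from zero, and $\xi_2''/\xi_2'=S''/S'-S'/(3S)$. Therefore $U=(\xi_2')^{1/2}\bigl((\xi_2')^{-1/2}\bigr)''$ is bounded on $\gamma$. The functions
$$
\psi=(\xi_2')^{-\frac12}\ai(-\xi_2/\eps),\qquad w=(\xi_2')^{-\frac12}(\bi+i\ai)(-\xi_2/\eps)
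$$
solve $(P_2+h^2U-E)u=0$ exactly, and $\psi'w-\psi w'=1/(\pi\eps)$. The corresponding Green kernel is
\begin{equation}\label{G}
G(s,s')=G(s',s)=\pi h^{-\frac43}\psi(s)w(s')\qquad(s\le s').
\end{equation}

Put $\Phi=\im S$. It is $\ord(h)$ where $s=\ord(\eps)$. Elsewhere, $\dot\Phi\ge0$ for real $E$ by (A3) and \eqref{contour}, so $\dot\Phi\ge-Ch\rho^{-1/2}$ for $E\in\Omega$. Also $\dot\Phi\ge c>0$ for $|s|\ge2x_\infty$. Thus
$$
\Phi(s')-\Phi(s)\ge h(s'-s)-Ch\qquad(s\le s').
$$
The argument $\xi_2/\eps$ is either bounded or within an angle $\pi/4$ of the real axis. The asymptotics of the Airy functions then give
$$
|\psi|\le Ch^{\frac16}\rho^{-\frac14}e^{\Phi/h},\qquad |w|\le Ch^{\frac16}\rho^{-\frac14}e^{-\Phi/h},
$$
and consequently
\begin{equation}\label{Gbound}
|G(s,s')|\le Ch^{-1}\rho(s)^{-\frac14}\rho(s')^{-\frac14}e^{-|s-s'|}.
\end{equation}
Schur's test with the weight $\rho^{-1/4}$ yields $\|G\|=\ord(h^{-1})$. So $G$ is a right inverse of $P_2+h^2U-E$, and by symmetry it is the inverse. As $h^2UG=\ord(h)$, the operator $R_2$ exists, is $\ord(h^{-1})$, and satisfies
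\begin{equation}\label{RG}
R_2=G+h^2GUR_2 .\qedhere
\end{equation}
\end{proof}

The next proposition is the main step. Put $\chi_1=\chi(s/\eps)$, $\chi_2=1-\chi_1$ and $m_j=1+h^{-1/3}\chi_j$. Let $X_j$ be the space $H^1$ with the norm
$$
\|v\|_{X_j}=\|v\|+\|m_jhv'\|,
$$
and let $X_j'=H^{-1}$ be its dual for the pairing $(\cdot,\cdot)$.

\begin{proposition}\label{weighted}
For $v\in H^1$ and $j=1,2$,
\begin{equation}\label{energy}
\|v\|_{X_j}\le C\|v\|+C\eps^{-1}\|(Q_j-E)v\|_{X_j'} .
\end{equation}
Moreover $R_j:X_j'\to X_j$ is $\ord(h^{-1})$, while $W:X_2\to X_1'$ and $W^*:X_1\to X_2'$ are $\ord(h^{1/3})$.
\end{proposition}

\begin{proof}
We have $hm_j'=\ord(1)$ and $m_j^2\le4/\eps$. On the support of $\chi_j$ we have $\re(\dot z(V_j-E))\ge-C\eps$, by (A3) and \eqref{contour}. Hence $m_j^2\re(\dot z(V_j-E))\ge-C$ everywhere. Since $\re\dot z^{-1}\ge\frac12$, an integration by parts gives
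$$
\re\bigl((Q_j-E)v,\,m_j^2\bar v\bigr)\ge c\|m_jhv'\|^2-C\|v\|^2 .
$$
(The rank one term contributes $\ord(h/\eps)\|v\|^2$.) As $\|m_j^2\bar v\|_{X_j}\le C\eps^{-1}\|v\|_{X_j}$, this proves \eqref{energy}.

By \eqref{energy} and Proposition \ref{L2}, $R_j$ is $\ord(h^{-1})$ from $L^2$ to $X_j$. By transposition it is $\ord(h^{-1})$ from $X_j'$ to $L^2$. Using \eqref{energy} again, it is $\ord(h^{-1})$ from $X_j'$ to $X_j$. Finally,
$$
(Wu,v)=(\chi_2hu',\,rv)-\bigl(u,\,h(\chi_1rv)'\bigr)=\ord(h^{\frac13})\|u\|_{X_2}\|v\|_{X_1},
$$
because $\chi_j\le h^{1/3}m_j$ and $h\chi_1'=\ord(h^{1/3})$.
\end{proof}

We can now derive the quantization condition. By Proposition \ref{weighted},
$$
B=h^2WR_2W^*:X_1\to X_1'
$$
is $\ord(h^{5/3})$, and $R_1B=\ord(h^{2/3})$. Hence $T=(Q_1-E-B)^{-1}:X_1'\to X_1$ exists, is holomorphic in $E$, and is $\ord(h^{-1})$. The system $(P-E)(v,u)^t=0$ is equivalent to
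$$
u=-hR_2W^*v,\qquad v=\Delta(v,\varphi)\,T\varphi .
$$
So $E$ is a resonance if and only if $\Delta(T\varphi,\varphi)=1$.

Put $\omega=e+\Delta-E$, which has size $h$ on $\Omega$. We have $\|\varphi\|_{X_1}=\ord(1)$ by \eqref{energy}, and $R_1\varphi=\omega^{-1}\varphi+\ord(h^\infty)$ in $X_1$. Inserting $T=R_1+R_1(B+BTB)R_1$, we find
\begin{equation}\label{quant}
\omega\bigl(1-\Delta(T\varphi,\varphi)\bigr)
=e-E-\frac\Delta\omega\Bigl[(B\varphi,\varphi)+(TB\varphi,B\varphi)\Bigr]+\ord(h^\infty).
\end{equation}
This holomorphic function is $e-E+\ord(h^{5/3})$. By Rouch\'e's theorem, $\Omega$ contains exactly one resonance $E_k$, and $E_k=e+\ord(h^{5/3})$. Its finer position is governed by
$$
\Sigma=(R_2(e)f,f),\qquad f=W^*\varphi .
$$

\begin{proposition}\label{golden}
One has $\|R_2(e)f\|=\ord(h^{-1/2})$, and
\begin{align}
\re\Sigma&=\frac b{\A'(0)}+\ord(h^{\frac13}),\label{reS}\\
\im\Sigma&=\frac{\pi^2r(0)^2}{\A'(0)}\,\frac{\tau_3^{1/3}}{\tau_1+\tau_2}
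\Bigl(\ai'\bigl(-\tau_3^{-\frac23}\lambda\bigr)\Bigr)^2h^{\frac13}+\ord(h^{\frac23}).\label{imS}
\end{align}
\end{proposition}

\begin{proof}
Here $E=e$. Put $D=V_2-V_1$. Since $P_2-e=D+(P_1-e)$ and $f$ nearly solves $(P_1-e)f=0$, we approximate $R_2f$ by $gf$, where $g=D/(D^2+\eps^2)$. On $J$ we have $\sigma\le C\rho$ and
$$
|g^{(n)}|\le C\rho^{-1-n},\qquad |1-Dg|\le C\eps^2\rho^{-2}\le Ch\rho^{-\frac32}.
$$
The commutator $[P_1,W^*]$ is $h$ times an operator of order two in $h\partial_x$. So \eqref{phi} gives
$$
|f|\le C\sigma^{\frac14},\qquad|hf'|\le C\sigma^{\frac34},\qquad|(P_1-e)f|\le Ch\sigma^{-\frac14}.
$$
Each of the four terms in the error
$$
F:=f-(P_2-e)(gf)=(1-Dg)f-g(P_1-e)f+2h^2g'f'+h^2g''f
$$
is therefore $\ord(h\rho^{-1}\sigma^{-1/4})$. Now $\sigma$ is comparable to $\rho$ except near $x^*$, where $\sigma^{-1/2}$ has a bounded integral. Thus
\begin{equation}\label{F}
\|gf\|=\ord(h^{-\frac16}),\qquad\|F\|=\ord(h^{\frac12}),\qquad\int\rho^{-\frac14}|F|=\ord(h^{\frac23}).
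\end{equation}
In particular $R_2f=gf+R_2F$ is $\ord(h^{-1/2})$ in $L^2$.

\smallskip\noindent{\it Real part.}
We have $\Sigma=(gf,f)+(gf,F)+(R_2F,F)$. The second term is $\ord(h^{1/3})$ by \eqref{F}. So is the third, which equals $(GF,F)+\ord(h)$ by \eqref{RG}, and is then bounded by \eqref{Gbound} and \eqref{F}. In the first term, \eqref{phi} gives $f^2=r^2(h\varphi')^2+\ord(h)$. By \eqref{airy} and \eqref{wkb},
$$
\int_{J\setminus I}(h\varphi')^2=\ord(h),\qquad
(h\varphi')^2=\frac{\kappa^2}{2\pi}\Bigl(q^{\frac12}+\frac h2(\sin2\Theta)'\Bigr)+\ord(h/q)\quad\text{on }I .
$$
The quantities $\sup|g|$, $\int_J|g'|$ and $\int_I|g|/q$ are all $\ord(1/\eps)$, and $h/\eps=h^{1/3}$. Integrating the oscillating term by parts, we get
$$
\Sigma=\frac{\kappa^2}{2\pi}\int_Igr^2q^{\frac12}\,dx+\ord(h^{\frac13}).
$$
We may replace $q^{1/2}\mathbf 1_I$ by $\sqrt{-V_1}\,\mathbf 1_{(x^*,0)}$, at a cost $C\eps\int_J\rho^{-1}\sigma^{-1/2}$. We may then replace $g$ by $1/D$, at a cost $C\eps^2\int_J\rho^{-2}|x|^{-1/2}$. Both costs are $\ord(\eps^{1/2})$, so \eqref{reS} follows from \eqref{phi}.

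\smallskip\noindent{\it Imaginary part.}
By \eqref{RG}, $\|Gf\|=\ord(h^{-1/2})$ and $\Sigma=(Gf,f)+\ord(h)$. On $J$ the functions $f$ and $\psi$ are real, and $\im w=\psi$. Hence \eqref{G} gives
\begin{equation}\label{FGR}
\im\Sigma=\pi h^{-\frac43}(f,\psi)^2+\ord(h),\qquad (f,\psi)=h\int r\varphi\psi'\,dx .
\end{equation}
Set $x=\eps y$ and $A_\tau(y)=\tau^{1/3}\ai(\tau^{1/3}y)$. The region $|y|\ge|\ln h|^2$ contributes $\ord(h^\infty)$, since $\varphi$ decays on the right and $\psi'$ on the left. For $|y|\le|\ln h|^2$, Taylor's formula for $r,\xi_1,\xi_2$ gives $r=r(0)+\ord(\eta)$ and
\begin{align*}
\varphi&=\kappa h^{-\frac16}\tau_1^{-\frac12}\bigl(A_{\tau_1}(y-\lambda/\tau_1)+\ord(\eta)\bigr),\\
\eps\psi'&=-\tau_2^{-\frac12}\bigl(A_{\tau_2}'(-y-\lambda/\tau_2)+\ord(\eta)\bigr),
\end{align*}
where $\eta=\eps|\ln h|^C$. Therefore
$$
(f,\psi)=-\frac{\kappa\,r(0)\,h^{5/6}}{\sqrt{\tau_1\tau_2}}\,(A_{\tau_1}*A_{\tau_2}')(-\lambda/\tau_3)+\ord(h^{\frac43}).
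$$
For $\re p>0$ one has $\int e^{py}A_\tau(y)\,dy=e^{p^3/(3\tau)}$, so $A_{\tau_1}*A_{\tau_2}=A_{\tau_3}$. The convolution above thus equals $\tau_3^{2/3}\ai'(-\tau_3^{-2/3}\lambda)$. Inserting this in \eqref{FGR}, and using \eqref{phi} and $\tau_1\tau_2=\tau_3(\tau_1+\tau_2)$, we obtain \eqref{imS}.
\end{proof}

It remains to return to \eqref{quant}. Since $R_2(E)=\bigl(1+(E-e)R_2(E)\bigr)R_2(e)$, we have $\|R_2(E)f\|=\ord(h^{-1/2})$ on all of $\Omega$. As $\|f\|_{X_2'}=\ord(h^{1/3})$, inequality \eqref{energy} gives the same bound in $X_2$. Hence
$$
\|B\varphi\|_{X_1'}=\ord(h^{2+\frac13-\frac12})=\ord(h^{\frac{11}6}),\qquad
(TB\varphi,B\varphi)=\ord(h^{\frac{11}3-1})=\ord(h^{\frac83}).
$$
At $E=E_k=e+\ord(h^{5/3})$ we also have $\Delta/\omega=1+\ord(h^{2/3})$ and
$$
(B\varphi,\varphi)=h^2\Sigma+h^2(E-e)\bigl(R_2(E)f,R_2(e)f\bigr)=h^2\Sigma+\ord(h^{\frac83}).
$$
Since $\Sigma=\ord(1)$, the vanishing of \eqref{quant} gives the golden rule
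$$
E_k=e-h^2\Sigma+\ord(h^{\frac83}).
$$
Now \eqref{imE} follows from \eqref{imS}. Finally, inverting \eqref{BS}, with $\mu=\lambda\eps$ and all coefficients taken at $0$,
$$
e=\mu-\frac{\A''}{2\A'}\mu^2+\Bigl(\frac{\A''^2}{2\A'^2}-\frac{\A^{(3)}}{6\A'}\Bigr)\mu^3-\frac{\A_2}{\A'}h^2+\ord(h^{\frac83}).
$$
Together with \eqref{reS} this gives \eqref{reE}, and Theorem \ref{main} is proved.\qed

\end{document}
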